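\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\sH{{\mathsf H}}
\def\gA{{\mathfrak A}}
\def\gj{{\mathfrak j}}
\def\f{\varphi}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\Om{\Omega}
\def\Ad{{\rm Ad}\,}
\def\supp{{\rm supp}\,}
\def\Im{{\rm Im}\,}
\def\diff{{\rm Diff}}
\def\vir{{\rm Vir}}
\def\geo{\varphi_{\rm geo}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Thermal States of an Arbitrary Conformal Net}
\author{Claude}
\date{Autonomous unpublished manuscript}
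\maketitle

\begin{abstract}
We classify the primary KMS states w.r.t.\ translations, and the pure ground states, of an arbitrary local conformal net $\A$ on $\RR$. The dual net $\A^d$ is shown to be diffeomorphism covariant, with a central charge $c_*\le c$. The states in question are exactly those obtained from the geometric state of a conformal extension of $\A^d$ by shifting a central $U(1)$-current. There is a canonical choice of the extension, namely the thermal completion, and it is the only choice if $\A$ is strongly additive. Consequently every primary KMS state extends to the dual net and has energy density $\frac{\pi c_*}{12\b^2}+\frac{q^2}{2}$, where $q$ is the size of the shift. No regularity of the state and no finiteness condition on the net is assumed.
\end{abstract}

\section{Introduction}

A local conformal net $\A$, restricted to the real line, has at each inverse temperature $\b$ a distinguished KMS state w.r.t.\ translations, the geometric state $\geo$. In this paper we describe all the others.

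The problem goes back to Camassa, Longo, Tanimoto and Weiner. In \cite{I} they proved that $\geo$ is the only KMS state of a completely rational net. In \cite{II} they classified the KMS states of the $U(1)$-current net and of $\vir_1$, and constructed a continuous family for $\vir_c$, $c>1$, leaving its completeness open. All these states arise in one way: the net is embedded in the $U(1)$-current net, for $c>1$ by the formula of Buchholz and Schulz-Mirbach \cite{BS}, and the current is shifted by a constant $q$. Tanimoto \cite{Tanimoto} later obtained ground states in the same way, and attached to them M\"obius covariant nets which he left unidentified. KMS states w.r.t.\ rotations were studied in \cite{LT}.

We show that this mechanism accounts for every primary KMS state of every conformal net. The current need not belong to $\A$; it is produced by the state.

The first ingredient is the dual net $\A^d$, which is M\"obius covariant by \cite{GLW}. We prove that it has a stress-energy tensor $T^d$ of its own, with central charge $c_*$, and a current $J_*$ such that
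\[
T(f)=T^d(f)+J_*(f'),\qquad c=c_*+24\pi|J_*|^2 .
\]
The net $\A$ is strongly additive if and only if $J_*=0$. Thus strong additivity can fail only in the way found in \cite{BS}.

Next, let $\B$ be a conformal extension of $\A^d$ with the same stress-energy tensor, generated by $\A^d$ and a current $J$ whose total charge vanishes. Composing the geometric state of $\B$ with the automorphism which shifts $J$, and restricting to $\A$, one gets a primary KMS state $\f_\b^{\B,J}$ with
\[
\f_\b^{\B,J}(T(f))=\left(\frac{\pi c_*}{12\b^2}+\frac{|J|^2}{2}\right)\int f\,dx .
\]
Our main result, Theorem \ref{main}, says that there are no other primary KMS states. The case $\b=\infty$ of ground states is included. Among the pairs $(\B,J)$ which give the same state, exactly one maximizes $\<J,J_*\>$, and its net is the thermal completion of the state. For a strongly additive net the correspondence between pairs and states is therefore bijective, and the pure phases at any temperature correspond canonically to the pure ground states.

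It follows that $\frac{\pi c_*}{12\b^2}$ is the least possible energy density. It is attained by one state, which is the geometric one precisely when $\A$ is strongly additive. For $\vir_c$ with $c>1$ we find $c_*=1$, and the list in \cite{II} is complete.

The proof does not use a gauge group or the Araki-Haag-Kastler-Takesaki theorem. In Section \ref{regularity} we show that the GNS vector of a primary KMS state is always in the domain of the stress-energy tensor; the lack of such regularity is one of the obstacles pointed out in \cite[Section 5.3]{II}. In Section \ref{completion} we split the represented stress-energy tensor into fields which are covariant under the M\"obius group of the thermal completion. In Section \ref{extension} we show that the thermal completion contains $\A^d$. The classification is in Section \ref{classification}.

The tools taken from the literature are half-sided modular inclusions \cite{Wiesbrock,AZ,GLW}, the thermal completion \cite{I}, the quantum energy inequality \cite{FH}, commutator theorems \cite{RS,DF,TL} and the L\"uscher-Mack theorem \cite{FST}. The idea of bounding a field by a localized part of the energy is borrowed from \cite{CTW}.

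\section{Preliminaries}

\subsection{Conformal nets and the stress-energy tensor}

A {\bf conformal net} is a net satisfying axioms (1)--(6) of \cite[Section 2.1.2]{II} on a separable Hilbert space of dimension greater than one. If axiom (6), diffeomorphism covariance, is dropped, we speak of a {\bf M\"obius covariant net}. We use freely the Reeh-Schlieder and Bisognano-Wichmann properties, additivity, Haag duality on $S^1=\RR\cup\{\infty\}$, and the fact that local algebras are type III factors. Test functions are real, and $f_t=f(\cdot-t)$.

Let $\A$ be a conformal net on $\H$, with vacuum state $\omega$, quasilocal algebra $\gA$ on $\RR$ and translations $\tau_t$. A local element which is contracted to a point tends weakly to its vacuum expectation value. Hence $\omega$ is the only locally normal dilation invariant state. If $\chi$ is an increasing diffeomorphism of $\RR$ onto an open interval, $\chi^\A_*:\A(I)\to\A(\chi I)$ denotes $\Ad U(g)$ for any $g\in\diff_c(\RR)$ which agrees with $\chi$ near $\bar I$. The {\bf dual net} is
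\[
\A^d(a,b)=\A(a,\infty)\cap\A(b,\infty)',
\]
and $\A$ is strongly additive if and only if $\A^d=\A$ on $\RR$.

For a smooth vector field $f$ on $S^1$, let $T(f)$ be the generator of its flow, normalized by $\omega(T(f))=0$. Thus $P=T(1)$ generates translations. The space $C^\infty(L_0)$ is a core for all $T(f)$ and is invariant under them and under all $U(g)$. For $f,h\in\RR+C_c^\infty(\RR)$ and $g\in\diff_c(\RR)$ one has \cite{FH}
\begin{align}
i[T(h),T(f)]&=T(h'f-hf')-\frac{c}{24\pi}\int h'''f\,dx,\label{vir}\\
U(g)T(f)U(g)^*&=T(g_*f)-\frac{c}{24\pi}\int\{g,x\}f\,dx,\label{schwarz}
\end{align}
where $\{g,x\}$ is the Schwarzian derivative. For $f\ge0$ put $Q(f)=\frac{c}{48\pi}\int_{f>0}f'^2/f\,dx$, which is finite. Then \eqref{schwarz} gives $U(g)PU(g)^*=T(g_*1)+Q(g_*1)$. The {\bf quantum energy inequality} of \cite{FH} states that $T(f)\ge-Q(f)$ for $0\le f\in C_c^\infty(\RR)$.

Let $0\le F\in C_c^\infty(\RR)$ be strictly positive on a compact set $K$. Applying the inequality to $F\pm f$ with $f$ small, we get
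\begin{equation}\label{localbound}
\pm T(f)\le C\|f\|_{C^1}\big(T(F)+Q(F)+1\big),\qquad \supp f\subset K .
\end{equation}
So these $T(f)$ extend to forms on the form domain of $T(F)$, linear in $f$. For $f\ge0$ the extension is a restriction of the closed form of $T(f)$.

A locally normal representation $\pi$ on a separable space is, on each $\A(I)$, equivalent to the defining one. Hence the above applies to the self-adjoint operators $\pi(T(f))$, $f\in C_c^\infty(\RR)$. By testing against the common core for a large interval, one sees that linear relations and \eqref{vir} hold on every vector on which all terms are defined.

\subsection{States and the thermal completion}\label{ss:completion}

Let $0<\b\le\infty$. By an $\infty$-KMS state we mean a {\bf ground state}, that is, a translation invariant state for which the generator $L$ of translations in the GNS representation is positive. States are assumed locally normal; for $\b<\infty$ this is automatic \cite[Theorem 2.1]{II}. Let $\f$ be a $\b$-KMS state with GNS triple $(\pi,\K,\Om)$. It is primary if and only if it is clustering,
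\begin{equation}\label{cluster}
\pi(\tau_t(x))\to\f(x)1\quad\text{weakly as }|t|\to\infty,
\end{equation}
and then $\ker L=\CC\Om$. Primary ground states are pure.

To treat all $\b$ together, put
\[
\chi(x)=e^{2\pi x/\b},\quad m(y)=\tfrac{2\pi}{\b}y\quad(\b<\infty),\qquad\qquad
\chi(x)=x,\quad m(y)=1\quad(\b=\infty),
\]
and $f^\chi=f\circ\chi^{-1}$. Thus $m$ is a M\"obius vector field, $m'$ is a constant and $\chi_*f=mf^\chi$. The geometric state is $\geo=\omega\circ\chi_*^\A$.

Let $\f$ be primary, $\M=\pi(\gA)''$ and $\M_a=\bigvee_{I\Subset(a,\infty)}\pi(\A(I))$. By the Reeh-Schlieder argument, $\Om$ is cyclic for each $\pi(\A(I))$. So we have a standard half-sided modular inclusion: $\M_0\subset\M$ if $\b<\infty$, and $\M_1\subset\M_0$ if $\b=\infty$, by Borchers' theorem. By \cite{Wiesbrock,AZ,GLW} it determines a strongly additive M\"obius covariant net $\B$ on $\K$, with vacuum $\Om$ and M\"obius representation $V$, such that
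\[
\B(\chi(a),\infty)=\M_a,\qquad \B(\chi(a),\chi(b))=\M_a\cap\M_b'\supset\pi(\A(a,b)),\qquad L=dV(m).
\]
Here $dV(k)$ is the self-adjoint generator of the flow of $k$. The net $\B$ is the {\bf thermal completion} of $\f$; see \cite{I}, and \cite{Tanimoto} for ground states. The thermal completion of $\geo$ is $\A^d$, for every $\b$.

\subsection{Local vectors}

Let $\B$ be any M\"obius covariant net on $\K$, and let $\sH(I)$ be the closure of $\{x\Om:x=x^*\in\B(I),\ \<\Om,x\Om\>=0\}$. The form $\Im\<\cdot,\cdot\>$ vanishes on $\sH(I)\times\sH(I')$. By the Bisognano-Wichmann property, these subspaces decompose together with $V$ as follows \cite{GLW,Longo}.

There are real Hilbert spaces $N_d$, $d=1,2,\dots$, and for $n\in N_d$ a vector valued distribution $u_n$ on $S^1$, M\"obius covariant of dimension $d$, such that for $f,g\in C_c^\infty(\RR)$
\[
\<u_n(f),u_{n'}(g)\>=\frac{\<n,n'\>}{2\pi}\int_0^\infty p^{2d-1}\overline{\hat f(p)}\hat g(p)\,dp,\qquad \hat f(p)=\int f(y)e^{ipy}dy .
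\]
Vectors with different $d$ are orthogonal, and $u_n$ vanishes on polynomials of degree at most $2d-2$. If $n$ runs through orthonormal bases of the $N_d$, then $\Om^\perp$ is the direct sum of the closed ranges of the $u_n$, and $\sH(I)$ is the direct sum of the closures of the $u_n(C_c^\infty(I))$. Test functions transform as functions for $d=1$ and as vector fields for $d=2$.

\begin{lemma}\label{vectors}
Let $w:C_c^\infty(\RR)\to\K$ be real linear, with $e^{it\,dV(m)}w(f)=w(f_t)$. Suppose that $w(f)\in\sH(\chi I)$ and $\|w(f)\|\le C_I\|f\|_{H^2}$ whenever $\supp f\subset I\Subset\RR$. Then there are unique $n_0,n_1\in N_1$ and $n_2\in N_2$ with
\begin{equation}\label{vectorform}
w(f)=u_{n_2}(mf^\chi)+u_{n_1}((f')^\chi)+u_{n_0}(f^\chi).
\end{equation}
If the bound holds with the $H^1$-norm, then $n_1=n_2=0$.
\end{lemma}
\begin{proof}
Let $n\in N_d$ be a unit vector. The distribution $(k,f)\mapsto\Im\<u_n(k),w(f)\>$ is supported on the graph of $\chi$ and is invariant under the flow. So it equals $\int k\,Df\,dy$, where $D$ is a differential operator with constant coefficients in the coordinate $x=\chi^{-1}(y)$. It vanishes when $k$ is a polynomial of degree at most $2d-2$. Hence $D=\partial_y^{2d-1}D_1$, where $D_1$ is again a covariant differential operator.

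Since $\Im\<u_n(k),u_n(g)\>=\pm\frac12\int k\,g^{(2d-1)}dy$, the component of $w(f)$ in the closed range of $u_n$ is $u_n(\pm2D_1f)$. If $D_1\neq0$ has order $r$, its norm for $f=f_0(x)\cos\lambda x$ grows like $\lambda^{d-1/2+r}$. So $d+r\le2$, and $d+r\le1$ under the $H^1$ bound. Summing over orthonormal bases gives \eqref{vectorform}; the coefficients are square summable because $w(f)\in\K$ for all $f$.
\end{proof}

\subsection{Local forms and fields}

We need the commutator theorem in the following form; see \cite[Section X.5]{RS}, and \cite[Section 2]{TL} for the last assertion.

\begin{lemma}\label{commutator}
Let $N\ge1$ be self-adjoint, and let $\D_0\subset C^\infty(N)$ be dense and invariant under $N$ and $e^{itN}$. Let $X$ be a hermitian form on $\D_0$ with $\pm(i\,{\rm ad}N)^jX\le C_jN$ for all $j\ge0$. Then $X$ is given by a symmetric operator which preserves $C^\infty(N)$, satisfies $\|X\xi\|\le(C_0+C_1)\|N\xi\|$, and is essentially self-adjoint on every core of $N$. The group $e^{itX}$ acts smoothly on $C^\infty(N)$.
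\end{lemma}

For the net $\B$ put $N=L_0+1$ and $\D=C^\infty(N)$. Call $y\in\B(I)$ {\bf smooth} if it is localized in a relatively compact subinterval and is norm-smooth under $\Ad V$. Smooth elements preserve $\D$ and are strongly dense in $\B(I)$. The space $\D_I$ of vectors $y\Om$, with $y\in\B(I)$ smooth, is dense in the Fr\'echet space $\D$. Indeed, a continuous functional which vanishes on $\D_I$ vanishes on all $e^{i\theta L_0}y\Om$ by analyticity, and hence on every eigenspace of $L_0$.

A hermitian form $X$ on $\D$ is {\bf localized in $I$} if $\pm X\le CN$ and $X(\xi,y\eta)=X(y^*\xi,\eta)$ for smooth $y\in\B(I')$. We write $X\Om=\xi$ if $X(\cdot,\Om)=\<\cdot,\xi\>$. Since $X(y\Om,z\Om)=X(z^*y\Om,\Om)$ on $\D_{I'}$, such a form is determined by $X\Om$.

A {\bf field} of dimension $d$ is a linear map $f\mapsto X(f)$ from test functions on $S^1$ to symmetric operators on $\D$ which preserve $\D$, with the following properties. It is M\"obius covariant of dimension $d$, it obeys a bound $\|X(f)\xi\|\le C\|f\|_{C^k}\|N\xi\|$, and the closure of $X(f)$ is affiliated with $\B(I)$ if $\supp f\subset I$. Lemma \ref{commutator} applies to real linear combinations of smeared fields, and we identify them with their closures.

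\begin{lemma}\label{fields}
{\rm(a)} Let $n\in N_d$ and let $I_0$ be an interval. Suppose that for each $f\in C_c^\infty(I_0)$ there is a form $X(f)$, localized in every interval containing $\supp f$, with $X(f)\Om=u_n(f)$ and $\pm X(f)\le C\|f\|_{C^2}N$. Then $X$ extends to a field.

{\rm(b)} Let $Z$ be a real linear combination of $1$ and of fields smeared in $I$. If $Y$ is self-adjoint and affiliated with $\B(I)$, and $Y\Om=Z\Om$, then $Y=Z$.
\end{lemma}
\begin{proof}
(a) Extend $X$ by $V$ and partitions of unity. As a localized form is determined by its vector, the result is well defined, linear and covariant. Covariance under rotations shows that $i[N,X(f)]$ is $X$ applied to a derivative of $f$, so Lemma \ref{commutator} applies. The operator $X(f)$ commutes on the core $\D$ with the smooth elements of $\B(I')$. Hence its closure is affiliated with $\B(I')'=\B(I)$.

(b) The two operators agree on $\D_{I'}$, which is a core for $N$ and hence for $Z$.
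\end{proof}

\subsection{Currents}\label{ss:currents}

A {\bf current} $J$ is a field of dimension $1$. If $J(f)\Om=u_n(f)$, we put $|J|=\|n\|$, and define $\<J,J_1\>$ accordingly. We call $J$ {\bf central} if $J(1)=0$. The zero current is allowed.

Commutators of local fields of low dimension are fixed by M\"obius covariance \cite{FST}. We use the following cases. One has
\[
[J(f),J_1(g)]=i\<J,J_1\>\int fg'\,dx
\]
if $J$ is central or $J=J_1$. If $T_\B$ is a field of dimension $2$ with $T_\B(k)=dV(k)$ for all M\"obius vector fields $k$, then $T_\B$ satisfies the Virasoro relations (the L\"uscher-Mack theorem), and $i[T_\B(f),J(g)]=-J(fg')$ for every current. By Lemma \ref{commutator} these relations can be exponentiated. In particular, the $e^{iJ(g)}$ satisfy the Weyl relations, currents are covariant under diffeomorphisms, and
\begin{equation}\label{weyl}
\Ad e^{iJ(g)}\,(T_\B(f))=T_\B(f)+J(fg')+\frac{|J|^2}{2}\int fg'^2dx .
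\end{equation}

The unitary $e^{iJ(g)}$ normalizes every $\B(I)$, as one sees by splitting $g$ into a part supported close to $\bar I$ and a part supported in $I'$. For central $J$, let $\g_J$ be the automorphism of $\B|_\RR$ given on $\B(I)$ by $\Ad e^{iJ(g)}$, where $g(x)=x$ near $\bar I$. Adding a constant to $g$ has no effect, so $\g_J$ commutes with translations. For the $U(1)$-current net these are the automorphisms $\g_q$ of \cite{II}.

\section{Regularity of KMS states}\label{regularity}

In Sections \ref{regularity}--\ref{extension}, $\f$ is a primary $\b$-KMS state of a conformal net $\A$, with $0<\b\le\infty$. We keep the notation of Section \ref{ss:completion}.

\subsection{Finiteness of the energy density}

For $h\in C_c^\infty(\RR)$ with $h>-1$, the Trotter formula gives
\[
c^h_t:=e^{it(T(1+h)+Q(1+h))}e^{-itP}=e^{itQ(1+h)}\lim_{n\to\infty}\prod_{j=0}^{n-1}\tau_{jt/n}\big(e^{itT(h)/n}\big).
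\]
Hence the cocycle $c_t^h$ is local. Moreover, $T(1+h)$ and $P$ may be replaced in its definition by $T(F+h)$ and $T(F)$, if $0\le F\in C_c^\infty(\RR)$ equals $1$ on an open interval containing $\supp h+[-|t|,|t|]$. Define $L_h$ by
\[
e^{itL_h}=\pi(c^h_t)e^{itL}.
\]
If $\int\frac{h}{1+h}dx=0$, then $1+h=g_*1$ for a diffeomorphism $g$ supported in the convex hull of $\supp h$, and
\begin{equation}\label{conj}
L_h=uLu^*,\qquad u=\pi(U(g)).
\end{equation}

\begin{lemma}\label{first}
Let $0\le h\in C_c^\infty(\RR)$. Then $\Om$ is in the form domain of $\pi(T(h))$. If $\b=\infty$, then $\pi(T(h))\le C(L+1)$ in the sense of forms.
\end{lemma}
\begin{proof}
We may assume $h<1$. Choose a test function $k\ge0$ with $\int\frac{k}{1+k}=\int\frac{h}{1-h}$, and put $h_R=k_{-R}-h$. For large $R$, \eqref{conj} gives $L_{h_R}=u_RLu_R^*$. For fixed $t$ and large $R$ we also have $c_t^{h_R}=c_t^{-h}\tau_{-R}(c_t^k)$. So by \eqref{cluster}, the spectral measure of $L_{h_R}$ in a vector $\xi$ converges weakly to $\mu_\xi*\nu$. Here $\mu_\xi$ is the spectral measure of $L_{-h}$ in $\xi$, and $\nu$ is that of $L_k$ in $\Om$.

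If $\b=\infty$, all $\mu_\xi*\nu$ are supported in $[0,\infty)$, so $L_{-h}$ is bounded below. If $\b<\infty$, then $\|e^{-\b L_{h_R}/2}\Om\|=\|e^{-\b L/2}u_R^*\Om\|=1$. Lower semicontinuity gives $\int e^{-\b\lambda}d\mu_\Om\int e^{-\b\lambda}d\nu\le1$, so $\Om$ is in the domain of $e^{-\b L_{-h}/2}$.

Put
\[
Y=\pi(T(h))+Q(h)\ge0,\qquad Y_n=\min(Y,n),\qquad G=L_{-h}-Q(1-h)-Q(h).
\]
Then $G+Y_n\to L$ in the strong resolvent sense. Indeed, in the vacuum representation the corresponding operators converge on the core $C^\infty(L_0)$. For fixed $t$, their cocycles relative to $P$ lie in one local algebra, by the Dyson expansion, and $\pi$ is normal there.

If $\b=\infty$, the sequence $G+Y_n$ is increasing and bounded below. So $G+Y_n\le L$, and $Y\le L+C$.

Let $\b<\infty$. By Connes' converse cocycle theorem \cite{Takesaki}, $e^{-\b G}$ is the modular operator, relative to $\Om$, of a faithful normal weight $\psi$ on $\M$. This weight is finite, since $\psi(1)=\|e^{-\b G/2}\Om\|^2$. By Araki's perturbation theory \cite{Araki,DJP}, the vectors $\Psi_{n,s}=e^{-\b(G+sY_n)/2}\Om$ exist, and $s\mapsto\|\Psi_{n,s}\|^2$ is convex with derivative $-\b\<\Psi_{n,s},Y_n\Psi_{n,s}\>$. Thus
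\[
\|\Psi_{n,1}\|^2+\b\<\Psi_{n,1},Y_n\Psi_{n,1}\>\le\psi(1).
\]
For $\phi\in C_c(\RR)$, resolvent convergence gives $\phi(G+Y_n)\Psi_{n,1}\to\phi(L)\Om$. So the bounded sequence $\Psi_{n,1}$ converges weakly to $\Om$. As $Y_l\le Y_n$ for $l\le n$, we obtain $\b\<\Om,Y_l\Om\>\le\psi(1)$ for all $l$.
\end{proof}

By \eqref{localbound}, $f\mapsto\f(T(f))$ is now a translation invariant distribution. So $\f(T(f))=e\int f\,dx$ for a real number $e$, the {\bf energy density}.

\subsection{Energy bounds}

We write $\<X\>_\xi$ for the value of a form $X$ at $\xi$. Let $h>-1$, and let $F$ be as above for small $t$. Let $\xi\in D(L)$ lie in the form domains of $\pi(T(F))$ and $\pi(T(F+h))$. For a semibounded $X$ and $\xi$ in its form domain, one has $\|(e^{itX}-1)\xi\|^2=o(t)$. Hence $t\mapsto\<\xi,e^{itL_h}\xi\>$ is differentiable at $0$, and its derivative is the sum of those of the three factors and of the phase.

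When a characteristic function is differentiable at $0$, the symmetrically truncated means converge to $-i$ times the derivative \cite{Pitman}. So if the negative part of $L_h$ has finite mean in $\xi$, then $L_h$ has finite mean, and
\begin{equation}\label{mean}
\<L_h\>_\xi=\<L\>_\xi+\<\pi(T(h))\>_\xi+Q(1+h)\|\xi\|^2 .
\end{equation}

\begin{proposition}\label{second}
The vector $\Om$ is in the domain of $\pi(T(f))$ for all $f\in C_c^\infty(\RR)$, and
\[
w(f):=\pi(T(f))\Om-\Big(e\int f\,dx\Big)\Om
\]
has the form \eqref{vectorform}.
\end{proposition}
\begin{proof}
Let $x=x^*\in\A(I)$ with $\f(x)=0$, and let $\mu$ be the spectral measure of $L$ in $\pi(x)\Om$. It has no atom at $0$. The Fourier transform of $d\mu(\lambda)-d\mu(-\lambda)$ is $\f([x,\tau_t(x)])$. This function is odd, is bounded by $2\mu(\RR)$, and vanishes for $|t|>|I|$. So the measure has a density bounded by $C|\lambda|\mu(\RR)$.

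Since $d\mu(-\lambda)=e^{-\b\lambda}d\mu(\lambda)$ for $\lambda>0$, there is $\e>0$, depending only on $I$ and $\b$, with $\mu([-\e,\e])\le\mu(\RR)/2$. Then $\mu((\e,\infty))\ge\mu(\RR)/4$, and
\begin{equation}\label{poincare}
\f(x^2)=\mu(\RR)\le C_I\int_0^\infty\lambda(1-e^{-\b\lambda})\,d\mu=C_I\<L\>_{\pi(x)\Om}.
\end{equation}

Let $g\in\diff_c(I)$ and $u=\pi(U(g))$. By \eqref{conj} and \eqref{mean},
\[
E(g):=\<L\>_{u^*\Om}=e\int(g'-1)^2dx+\frac{c}{48\pi}\int(g''/g')^2dx .
\]
Apply \eqref{poincare} to the centred real and imaginary parts of $U(g)$. By the parallelogram law,
\[
1-|\f(U(g))|^2\le C_I\big(E(g)+E(g^{-1})\big).
\]
For $U(g)=e^{itT(f)}$ the right side is at most $C'_It^2\|f\|_{H^2}^2+o(t^2)$. By Fatou's lemma, $\pi(T(f))$ has variance at most $C'_I\|f\|^2_{H^2}$ in $\Om$. Since $\pi(T(f))$ is affiliated with $\B(\chi I)$, Lemma \ref{vectors} applies.
\end{proof}

\begin{proposition}\label{formbound}
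Let $N=L_0+1$ refer to the thermal completion $\B$. For $\supp f\subset I\Subset\RR$, the operator $\pi(T(f))$ defines a form localized in $\chi I$, and $\pm\pi(T(f))\le C_I\|f\|_{C^1}N$.
\end{proposition}
\begin{proof}
Put $P_\B=dV(1)$, so that $P_\B\le CN$. By \eqref{localbound} it is enough to show $\pi(T(h))\le C(P_\B+1)$ for $0\le h<1$. Localization then follows by writing $f$ as a difference of nonnegative functions supported in $I$. For $\b=\infty$ the inequality is in Lemma \ref{first}.

Let $\b<\infty$. Take $b$ to the right of $\supp h$, and let $k,h_R,u_R$ be as in the proof of that lemma. Then $u_R\in\M\cap\M_b'$. Let $\Delta_b$ be the modular operator of $(\M_b,\Om)$. For $y\in\M_b$,
\[
\|e^{-\b L_{h_R}/2}y\Om\|=\|e^{-\b L/2}u_R^*y\Om\|=\|y^*u_R\Om\|=\|\Delta_b^{1/2}y\Om\| .
\]
Hence $e^{-\b L_{h_R}}\le\Delta_b$ as forms. By the L\"owner-Heinz inequality, $e^{-\e\b L_{h_R}}\le\Delta_b^\e$ for $0<\e<1$.

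Take $\xi=y\Om$ with $y\in\M_b=\B(\chi(b),\infty)$ smooth, and differentiate at $\e=0$. We have $-\log\Delta_b=\b L-2\pi\chi(b)P_\B$ on $\D$. Formula \eqref{mean} applies to $\xi$, because $y$ commutes with everything localized to the left of $b$. We get
\[
\<\pi(T(h))\>_\xi\le\frac{2\pi\chi(b)}{\b}\<P_\B\>_\xi+\<\pi(T(k_{-R}))\>_\xi+\big(Q(1-h)+Q(1+k)\big)\|\xi\|^2 .
\]
The middle term equals $\<y^*y\Om,e^{-iRL}\pi(T(k))\Om\>$, which tends to $\|\xi\|^2e\int k\,dx$ as $R\to\infty$. The vectors $\xi$ are dense in $\D$ and the form of $\pi(T(h))$ is closed, so the claim follows.
\end{proof}

\section{The thermal completion}\label{completion}

\subsection{Diffeomorphism covariance}

\begin{theorem}\label{structure}
The thermal completion $\B$ of $\f$ is a conformal net. Let $T_\B$, $c_\B$ and $\omega_\B$ be its stress-energy tensor, central charge and vacuum state. There are a central current $J$, a current $J_1$, and a locally normal, translation covariant embedding $\iota:\A|_\RR\to\B|_\RR$ such that:
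\begin{itemize}
\item[(a)] $\pi=\chi_*^\B\circ\g_J\circ\iota$;
\item[(b)] $\iota(T(f))=T_\B(f)+J_1(f')$, \ $c=c_\B+24\pi|J_1|^2$ \ and \ $\omega_\B\circ\iota=\omega$;
\item[(c)] for $I\Subset\RR$, $\B(I)$ is generated by $\iota(\A(I))$ and the operators $e^{iJ(f)}$, $e^{iJ_1(f)}$ with $\supp f\subset I$.
\end{itemize}
\end{theorem}
\begin{proof}
{\it The fields.} Let $n_0,n_1,n_2$ be given by Proposition \ref{second}, and put $\tilde n=n_0-m'n_1$. In terms of $\phi=mf^\chi$, formula \eqref{vectorform} reads
\[
v(\phi):=w(f)=u_{n_2}(\phi)+u_{n_1}(\phi')+u_{\tilde n}(\phi/m).
\]
By Proposition \ref{formbound} this is the vector of a localized form. So is
\[
V(\alpha)^*v(\alpha_*\phi)=u_{n_2}(\phi)+u_{n_1}(\phi')+u_{n_1}\Big(\frac{\alpha''}{\alpha'}\phi\Big)+u_{\tilde n}\Big(\frac{\alpha'}{m\circ\alpha}\phi\Big),
\]
if $\alpha$ is a M\"obius transformation fixing the point $1$ and $\phi$ is supported near $1$.

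The numbers $\alpha'(1)>0$ and $\alpha''(1)$ are arbitrary. So there are $\alpha_1,\alpha_2,\alpha_3$ such that the vectors $\big(1,\alpha_j''/\alpha_j',\alpha_j'/(m\circ\alpha_j)\big)$ form a basis of $\RR^3$ at each point of a closed interval $\bar I_0$ around $1$. Solving a linear system, we write each of $u_{n_2}(f)$, $u_{n_1}(f)$, $u_{\tilde n}(f)$, for $f\in C_c^\infty(I_0)$, as $\sum_jV(\alpha_j)^*v(\alpha_{j*}\phi_j)$. Here the $\phi_j$ are combinations of $f$ and $f'$ with smooth coefficients.

Lemma \ref{fields}(a) now gives fields $T_\B$, $J_1$, $J$ with vectors $u_{n_2}$, $u_{n_1}$, $u_{n_0}$. By Lemma \ref{fields}(b),
\begin{equation}\label{decomposition}
\pi(T(f))=T_\B(mf^\chi)+J_1((f')^\chi)+J(f^\chi)+e\int f\,dx .
\end{equation}

{\it The field $T_\B$ generates $V$.} For $g\in\diff_c(\RR)$, the unitary $\pi(U(g))$ conjugates $\M_a$ to $\M_{g(a)}$, and hence $\B(\chi I)$ to $\B(\chi gI)$. It commutes with $\B(\chi I)$ if $g$ is the identity near $\bar I$. So for $x\in\B(\chi I)$, the element
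\[
\sigma_t(x)=\Ad e^{it\pi(T(F))}(x)\in\B(\chi(I+t))
\]
does not depend on $F$, provided that $F=1$ near the region swept out by $\bar I$.

If $F=1$ near the closure of an interval $I_1$, then
\[
w(F)=u_{n_2}(mF^\chi-m)+u_{n_1}((F')^\chi)+u_{n_0}(F^\chi-1)\in\sH((\chi I_1)').
\]
Therefore $\<\Om,\sigma_t(x)\Om\>$ has derivative zero. The homomorphism $\kappa_t=\Ad e^{-itL}\circ\sigma_t$ thus preserves the vacuum state, and it fixes every local $z\in\pi(\gA)$. Hence $\<\Om,z\kappa_t(x)\Om\>=\<\Om,zx\Om\>$ for all such $z$. This gives $\kappa_t(x)\Om=x\Om$, and so $\kappa_t(x)=x$.

Differentiate this identity for smooth $x$. By \eqref{decomposition} and locality, $T_\B(m)+J(1)-dV(m)$ commutes with $x$ on $\D$. This operator annihilates $\Om$, so it vanishes on $\D_{\chi I}$, and hence on $\D$. Conjugating by $V$, we find that the linear map $k\mapsto T_\B(k)-dV(k)$ on M\"obius vector fields has the constant value $-J(1)$ on the adjoint orbit of $m$. This orbit is a hyperboloid or a half-cone, and lies in no affine plane. So $T_\B(k)=dV(k)$ for all $k$, and $J(1)=0$.

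{\it The net $\B$ is conformal.} By Section \ref{ss:currents}, the modes of $T_\B$ form a unitary positive energy representation of the Virasoro algebra. It integrates to a projective representation $U_\B$ of $\diff(S^1)$ which extends $V$ \cite{TL}, \cite[Section 3.2]{CKLW}. The group $\diff_c(I)$ is simple, hence generated by flows, so $U_\B(\diff_c(I))\subset\B(I)$.

Covariance follows as in \cite[Proposition 3.7]{Carpi}. Up to a M\"obius transformation, a given diffeomorphism preserves $I$. It then agrees near the closure of any $I_0\Subset I$ with an element of $\diff_c(I)$, so it maps $\B(I_0)$ into $\B(I)$.

{\it The embedding.} Define $\iota$ by (a). It is translation covariant, because $\chi_*^\B$ intertwines translations with $\Ad e^{itL}$. From \eqref{decomposition}, \eqref{schwarz} and \eqref{weyl} we get
\[
\iota(T(f))=T_\B(f)+J_1(f')+a\int f\,dx
\]
with a constant $a$. The operators $T_\B(f)+J_1(f')$ satisfy \eqref{vir} with central charge $c_\B+24\pi|J_1|^2$. Comparison with \eqref{vir} for $\iota(T)$ gives $a=0$ and the formula for $c$.

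If $f(x)=x$ near $\bar I$, then $\iota(T(f))\Om=u_{n_2}(f-x)+u_{n_1}(f'-1)\in\sH(I')$. So $\omega_\B\circ\iota$ is dilation invariant, and equals $\omega$.

Let $\R(I)$ be the algebra generated as in (c). By (b) and the Trotter formula it contains $U_\B(\diff_c(I))$. So it is invariant under the modular group of $\B(I)$, and $\bigcup_I\R(I)$ contains every $\pi(\A(I_1))$. The net $\R$ is additive and translation covariant, so by the Reeh-Schlieder argument $\Om$ is cyclic for $\R(I)$. Takesaki's theorem gives $\R(I)=\B(I)$.
\end{proof}

\subsection{The dual net}

\begin{corollary}\label{dual}
The dual net $\A^d$ of a conformal net is conformal. If $T^d$ is its stress-energy tensor and $c_*$ its central charge, there is a central current $J_*$ of $\A^d$ with
\[
T(f)=T^d(f)+J_*(f')\quad(f\in C_c^\infty(\RR)),\qquad c=c_*+24\pi|J_*|^2 .
\]
The net $\A^d|_\RR$ is generated by $\A|_\RR$ and $J_*$. The net $\A$ is strongly additive if and only if $J_*=0$.
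\end{corollary}
\begin{proof}
Apply Theorem \ref{structure} to the ground state $\omega$. By (a), (b) and \eqref{weyl} its energy density is $|J|^2/2$. So $J=0$ and $\iota$ is the inclusion. Put $J_*=J_1$.

For the geometric state at a finite $\b$ we then have
\[
\pi(T(f))=T^d(mf^\chi)+J_*((f')^\chi)+\tfrac{2\pi}{\b}J_*(f^\chi)+{\rm const}.
\]
Comparison with \eqref{decomposition} shows that its current $J$ is $\frac{2\pi}{\b}J_*$. So $J_*$ is central.

If $J_*=0$, then $\A^d=\A$ by (c). If $\A^d=\A$, the two M\"obius representations coincide, so $T$ has dimension $2$ for $\A^d$ and $J_*=0$.
\end{proof}

\section{Extension to the dual net}\label{extension}

Let $\B,J,J_1,\iota$ be as in Theorem \ref{structure}, and define an isometry $S:\H\to\K$ by $Sx\Om=\iota(x)\Om$. Since $\Om$ is separating for $\B(a,\infty)$, the map $\iota$ extends to compatible normal embeddings of $\A(a,\infty)$ in $\B(a,\infty)$. These are again denoted by $\iota$. In particular $\iota$ is defined on $\A^d(I)$. We have to show that it preserves localization there.

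Write $J_*(k)\Om=u_{n_*}(k)$ and $\|k\|_{1/2}^2=\frac1{2\pi}\int_0^\infty p|\hat k|^2dp$, so that $\|J_*(k)\Om\|=|J_*|\|k\|_{1/2}$.

\begin{lemma}\label{far}
Let $\zeta_n\in\H$ be unit vectors such that $\zeta_n$ induces $\omega$ on $\A(-n,n)$, and let $k\in C_c^\infty(\RR)$. Then $\zeta_n\in D(J_*(k))$ for large $n$, and
\[
\<J_*(k)\>_{\zeta_n}\to0,\qquad \|J_*(k)\zeta_n\|\to|J_*|\|k\|_{1/2}.
\]
\end{lemma}
\begin{proof}
Take $0\le F\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Put $F_n=F(\cdot/n)$ and $H_n=T(F_n)+Q(F_n)\ge0$. The operator $H_n$ has the same distribution in $\zeta_n$ as in $\Om$. By dilation covariance, $\|H_n^j\zeta_n\|=O(n^{-j})$.

Suppose that $F_n=1$ near $\supp k$. Choose $g\in C_c^\infty(\RR)$ with $g'=k$ on $\supp F_n$, and conjugate $H_n=T^d(F_n)+J_*(F_n')+Q(F_n)$ by $e^{isJ_*(g)}$. By \eqref{weyl},
\[
H_n+sJ_*(k)+\tfrac12s^2|J_*|^2\|k\|_2^2\ge0\qquad(s\in\RR).
\]
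Also $i[H_n,J_*(k)]=-J_*(k')$. So Lemma \ref{commutator} gives
\begin{equation}\label{jbound}
\|J_*(k)\xi\|\le C\|k\|_{H^1}\|(H_n+1)\xi\|,
\end{equation}
with $C$ independent of $n$ and $k$. Letting $n\to\infty$ and then $s\to0$ in the previous inequality, we get $\<J_*(k)\>_{\zeta_n}\to0$.

Let $\mu_n$ be the spectral measure of $H_n$ in $J_*(k)\zeta_n$. By \eqref{jbound},
\[
\int e^{it\lambda}d\mu_n=\<J_*(k)\zeta_n,J_*(k_t)\zeta_n\>+o(1)
\]
locally uniformly in $t$, and the main terms are equicontinuous. So every subsequence of $(\mu_n)$ has a weak limit point $\mu$, supported in $[0,\infty)$, with no loss of mass.

The imaginary part of the Fourier transform of $\mu$ is $\frac12|J_*|^2\int kk_t'\,dx$, as in the vacuum. Hence $\mu$ agrees on $(0,\infty)$ with the vacuum measure, whose mass is $|J_*|^2\|k\|_{1/2}^2$. Finally, by \eqref{jbound}, the mass of $\mu$ at $0$ is at most a constant times $\lim_{r\to\infty}\|r^{-1}\int_0^rk_t\,dt\|_{H^1}=0$.
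\end{proof}

\begin{theorem}\label{dualextension}
The map $\iota$ embeds $\A^d$ as a conformal subnet of $\B$. It carries $T^d$ to $T_\B$ and $J_*$ to $J_1$. In particular $c_\B=c_*$.
\end{theorem}
\begin{proof}
{\it Localization.} Fix $I=(a,b)$ and $n>|a|,|b|$. Let $\chi_n$ be a diffeomorphism of $\RR$ which is the identity on $(-\infty,n]$ and equals $\chi$ near $+\infty$. Let $g_n$ be a smooth function which vanishes on $(-\infty,n]$ and equals $x$ near $+\infty$. Define $\pi_n$ locally by
\[
\pi_n=(\chi_n)_*^\B\circ\Ad e^{iJ(g_n)}\circ\iota .
\]
On algebras localized in $(b,\infty)$, we have $\pi_n=\Ad z\circ\pi$. Here $z$ is the product of a compactly supported diffeomorphism of $\B$ and a Weyl operator of $J$, and it conjugates $\B(\chi(b),\infty)$ to $\B(b,\infty)$. By the definition of the thermal completion, therefore,
\begin{equation}\label{generate}
\bigvee_{R>b}\pi_n(\A(b,R))=\B(b,\infty).
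\end{equation}

Cutting off $\chi_n$ and $g_n$ beyond $R$, we find a unitary $z_{n,R}\in\B(n,\infty)$ with $\pi_n=\Ad z_{n,R}\circ\iota$ on $\A(-n,R)$. For $x\in\A^d(I)$, the element $z_{n,R}\iota(x)z_{n,R}^*$ lies in $\B(a,\infty)$ and commutes with $\pi_n(\A(b,R))$. By \eqref{generate}, its weak limit points as $R\to\infty$ lie in $\B(I)$.

The normal state $\omega_\B\circ\Ad z_{n,R}\circ\iota$ of $\A(-n,\infty)$ is induced by a vector $\zeta=\zeta_{n,R}\in\H$, and equals $\omega$ on $\A(-n,n)$. The limits in Lemma \ref{far} hold for these vectors uniformly in $R$, since the sequence in that lemma is arbitrary.

{\it The inequality $|J_*|\le|J_1|$.} Take $f\in C_c^\infty(\RR)$ with $f(x)=x^2/2$ near $\bar I$, and let $n$ be so large that $\supp f\subset(-n,n)$. Put
\[
C_I=\sup\Big\{\tfrac12\Big|\int k\,dx\Big|:k\in C_c^\infty(I),\ \|k\|_{1/2}\le1\Big\}\in(0,\infty).
\]
We have $\iota(T(f))\Om=u_{n_2}(f)+u_{n_1}(f')$, where $u_{n_2}(f)\in\sH(I')$ and $f''=1$ on $I$. Hence
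\begin{equation}\label{duality}
|\Im\<\iota(T(f))\Om,\eta\>|\le C_I|J_1|\|\eta\|,\qquad\eta\in\sH(I)+\RR\Om .
\end{equation}

Let $k\in C_c^\infty(I)$ and $x=t^{-1}\sin(tJ_*(k))$ with $t>0$. The vector $\eta_{n,R}=z_{n,R}\iota(x)z_{n,R}^*\Om$ satisfies
\[
\|\eta_{n,R}\|\le\|J_*(k)\zeta\|,\qquad\<\iota(T(f))\Om,\eta_{n,R}\>=\<T(f)\zeta,x\zeta\>.
\]
By \eqref{weyl} and the Weyl relations,
\[
\Ad e^{itJ_*(k)}(T(f))=T(f)+t\Big(J_*(fk')-|J_*|^2\int k\,dx\Big)+t^2\cdot{\rm const}.
\]
The norms $\|J_*(k)\zeta\|$ and $\|J_*(fk')\zeta\|$ are bounded by \eqref{jbound}. So, uniformly in large $n$ and in $R$,
\[
2\,\Im\<T(f)\zeta,x\zeta\>=\<J_*(fk')\>_\zeta-|J_*|^2\int k\,dx+O(t).
\]
Apply \eqref{duality} to a weak limit point of $\eta_{n,R}$ as $R\to\infty$. Then let $n\to\infty$, using Lemma \ref{far}, and finally let $t\to0$. We obtain
\[
\tfrac12|J_*|^2\Big|\int k\,dx\Big|\le C_I|J_1||J_*|\|k\|_{1/2}.
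\]
Taking the supremum over $k$ gives $|J_*|\le|J_1|$.

{\it Conclusion.} By locality $S^*\B(I)S\subset\A^d(I)$, and $S$ intertwines the translations. Apply Lemma \ref{vectors} to $\A^d$, with $\b=\infty$ and the $H^1$ bound. It gives a vector $n'$ in the space $N_1$ of $\A^d$ with $S^*u_{n_1}(k)=u_{n'}(k)$ and $\|n'\|\le\|n_1\|$. Pairing with $T(f)\Om$, for arbitrary $f$, we get
\[
\|n_1\|^2=\<n',n_*\>\le\|n'\|\|n_*\|\le\|n_1\|^2 .
\]
Thus $n'=n_*$ and $\|n'\|=\|n_1\|$, so $Su_{n_*}(k)=u_{n_1}(k)$.

Lemma \ref{fields}(b), applied to a half-line, now gives $\iota(J_*(k))=J_1(k)$ and $\iota(T^d(f))=T_\B(f)$. Since $\A^d(I)$ is generated by $\A(I)$ and $J_*$, we have $\iota(\A^d(I))\subset\B(I)$.

On a small bounded interval avoiding its pole, a M\"obius transformation acts as an element of $\diff_c(\RR)$. Hence $S$ intertwines the M\"obius representations of $\A^d$ and $\B$, and the embedding extends to the circle by covariance.
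\end{proof}

\section{KMS states of a conformal net}\label{classification}

\subsection{The classification}

A {\bf current extension} of $\A$ is a pair $(\B,J)$ with the following properties:
\begin{itemize}
\item $\B$ is a conformal net which contains $\A^d$ as a conformal subnet, in such a way that $T^d$ extends to the stress-energy tensor of $\B$ and $J_*$ extends to a current of $\B$;
\item $J$ is a central current of $\B$, and $\B(I)$ is generated by $\A^d(I)$ and the $e^{iJ(f)}$ with $\supp f\subset I$.
\end{itemize}
Two pairs are {\bf isomorphic} if there is an isomorphism of the nets on $\RR$ which is the identity on $\A^d$ and carries one current to the other. For $0<\b\le\infty$, let $\f^\B_{{\rm geo},\b}=\omega_\B\circ\chi_*^\B$ and
\[
\f_\b^{\B,J}=\f^\B_{{\rm geo},\b}\circ\g_J\big|_{\gA}.
\]
An isomorphism of pairs intertwines the diffeomorphisms, and hence the vacuum states. So $\f_\b^{\B,J}$ and $\<J,J_*\>$ depend only on the isomorphism class.

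\begin{theorem}\label{main}
Let $\A$ be a conformal net and $0<\b\le\infty$.
\begin{itemize}
\item[(i)] The primary $\b$-KMS states of $\A$ w.r.t.\ translations are exactly the states $\f_\b^{\B,J}$, where $(\B,J)$ is a current extension. Their values on the stress-energy tensor are
\begin{equation}\label{energy}
\f_\b^{\B,J}(T(f))=\left(\frac{\pi c_*}{12\b^2}+\frac{|J|^2}{2}\right)\int f\,dx .
\end{equation}
\item[(ii)] Among the current extensions which give a fixed state, there is exactly one, up to isomorphism, for which $\<J,J_*\>$ is maximal. Its net is the thermal completion of the state.
\item[(iii)] If $\A$ is strongly additive, then $(\B,J)\mapsto\f_\b^{\B,J}$ is a bijection from the isomorphism classes of current extensions onto the primary $\b$-KMS states.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The inclusion of $\A|_\RR$ in $\B|_\RR$ and the automorphism $\g_J$ commute with translations. So $\f_\b^{\B,J}$ is KMS and clustering, hence primary. Put $\pi=\chi_*^\B\circ\g_J|_\gA$. By \eqref{schwarz} and \eqref{weyl},
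\begin{equation}\label{pairT}
\pi(T(f))=T_\B(mf^\chi)+J_*((f')^\chi)+J(f^\chi)+\left(\frac{\pi c_*}{12\b^2}+\frac{|J|^2}{2}\right)\int f\,dx,
\end{equation}
which gives \eqref{energy}. Conversely, by Theorems \ref{structure} and \ref{dualextension}, the thermal completion of a primary KMS state $\f$, with its current, is a current extension which gives $\f$.

(ii) Let $(\B,J)$ be any current extension which gives $\f$, and let $(\tilde\B,\tilde J)$ be the one just obtained from the thermal completion. We use a tilde for all objects belonging to the latter. By \eqref{energy}, $|J|=|\tilde J|$.

Let $S:\tilde\K\to\K$ be the isometry $\tilde\pi(x)\Om\mapsto\pi(x)\Om$. It intertwines $\tilde L$ and $L$. Since $\tilde\B(\chi(a),\infty)$ is generated by $\tilde\pi(\A(a,\infty))$, there are compatible normal embeddings $\rho:\tilde\B(\chi(a),\infty)\to\B(\chi(a),\infty)$ with
\[
\rho\circ\tilde\pi=\pi,\qquad\rho(x)\Om=Sx\Om .
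\]

Let $n_0,n_1\in N_1$ and $n_2\in N_2$ be the vectors of $J$, $J_*$ and $T_\B$, and let $E\subset N_1\oplus N_2$ be their span. Define $j_n=u_n$ for $n\in N_1$. For $n\in N_2$ define $j_n(\phi')=u_n(\phi)$. This extends by continuity to all test functions on $\RR$, because derivatives of functions in $C_c^\infty(I)$ are $\|\cdot\|_{1/2}$-dense in $C_c^\infty(I)$ for every half-line $I$. In both cases $j_n(\phi)\in\sH(I)$ if $\phi$ is supported in a half-line $I$.

For $F\in C_c^\infty(\RR,E)$, let $\gj(F)$ be the vector obtained by applying $j$ to $F^\chi$ componentwise. Then $e^{itL}\gj(F)=\gj(F_t)$, and
\[
\<\gj(F),\gj(G)\>=\frac1{2\pi}\int_\RR\<\hat F(p),\hat G(p)\>\frac{p\,dp}{1-e^{-\b p}},
\]
where the weight is $\max(p,0)$ if $\b=\infty$. By \eqref{pairT}, the component of $\pi(T(f))\Om$ orthogonal to $\Om$ is $\gj(Df)$, where
\[
Df=fn_0+f'n_1+(f'+m'f)n_2 .
\]
The same formulas hold with tildes, and $S\tilde\gj(\tilde Df)=\gj(Df)$.

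As $S$ intertwines the translations, $\<\gj(F),S\tilde\gj(G)\>$ is given by the above integral with $\hat G(p)$ replaced by $M(p)\hat G(p)$, where $\|M(p)\|\le1$. For $\b<\infty$ the KMS condition gives $M(-p)=\overline{M(p)}$. For $\b=\infty$ we use this identity to define $M$ at negative $p$. So $M$ defines a contraction $L^2(\RR,\tilde E)\to L^2(\RR,E)$ of real Hilbert spaces, and
\[
M\tilde Df=Df,\qquad\Im\<\gj(F),S\tilde\gj(G)\>=-\frac12\int\<F',MG\>\,dx .
\]

If $\supp F\subset(-\infty,a)$ and $\supp G\subset(a,\infty)$, the imaginary part vanishes by locality. Then $MG$ is constant on $(-\infty,a)$, and so vanishes there. If $p_a$ is the multiplication by the characteristic function of $(-\infty,a)$, this says that $p_aM=p_aMp_a$. Therefore
\begin{equation}\label{causal}
p_aDf=p_aMp_a\tilde Df,\qquad\|p_aDf\|_2\le\|p_a\tilde Df\|_2 .
\end{equation}
We have $\|n_j\|=\|\tilde n_j\|$ for $j=0,1,2$; for $j=2$ this is because $\|n_2\|^2=c_*/24\pi$. Hence
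\[
\|p_a\tilde Df\|_2^2-\|p_aDf\|_2^2=\big(\<\tilde J,J_*\>-\<J,J_*\>\big)f(a)^2 .
\]
So $\<J,J_*\>\le\<\tilde J,J_*\>$.

Suppose that equality holds. The two triples of vectors then have the same Gram matrix, and we identify $\tilde E=E$ and $\tilde D=D$. Since $M$ is a contraction, equality in \eqref{causal} forces $Mp_aDf=p_aDf$. These functions span a dense subspace of $L^2(\RR,E)$: a function orthogonal to all of them is orthogonal to every $Df$ at almost every point, and so vanishes. Thus $M=1$ and $S\tilde\gj=\gj$.

By Lemma \ref{fields}(b), $\rho$ carries $\tilde J(f^\chi)$ to $J(f^\chi)$, and $J_*(f^\chi)$ to $J_*(f^\chi)$. The algebra $\B(\chi I)$ is generated by $\pi(\A(I))$ and the Weyl operators of these two currents, and likewise for $\tilde\B$. So
\[
\theta=(\chi_*^\B)^{-1}\circ\rho\circ\chi_*^{\tilde\B}
\]
is an isomorphism of $\tilde\B|_\RR$ onto $\B|_\RR$ which fixes $J_*$ and carries $\tilde J$ to $J$. In particular $\theta\circ\g_{\tilde J}=\g_J\circ\theta$. On $\gA$ we also have $\theta\circ\g_{\tilde J}=\g_J$. Hence $\theta$ is the identity on $\gA$, and so on $\A^d$.

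(iii) In this case $J_*=0$, so the assertion follows from (i) and (ii).
\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $\A$ be a conformal net and $0<\b\le\infty$.
\begin{itemize}
\item[(a)] Every primary $\b$-KMS state of $\A$ extends to a primary $\b$-KMS state of $\A^d$.
\item[(b)] Every primary $\b$-KMS state has energy density at least $\frac{\pi c_*}{12\b^2}$, and exactly one attains this value. For $\b<\infty$, it is the geometric state if and only if $\A$ is strongly additive.
\item[(c)] If there are two primary KMS states at one $\b$, then at every $\b$ each number in $[\frac{\pi c_*}{12\b^2},\infty)$ is the energy density of a primary KMS state.
\item[(d)] If $\A$ is strongly additive, then $\f_\b^{\B,J}\mapsto\f_\infty^{\B,J}$ is a bijection from the primary $\b$-KMS states onto the pure ground states.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), restrict $\f^\B_{{\rm geo},\b}\circ\g_J$ to $\A^d$. For (b), note that $J=0$ forces $\B=\A^d$, and that the geometric state has energy density $\frac{\pi c}{12\b^2}$; then use Corollary \ref{dual}. In (c) there is a current extension with $J\ne0$, and $J$ may be multiplied by any positive number. Part (d) is Theorem \ref{main}(iii), applied at $\b$ and at $\infty$.
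\end{proof}

\begin{rem}
Theorem \ref{main} describes the states in terms of current extensions; it does not enumerate these extensions for a given net. If $\A$ is not strongly additive, different pairs can give the same state, as the next section shows. Part (ii) selects one of them at each temperature, but we have not proved that the selected pairs are the same at all temperatures.
\end{rem}

\section{The case of Virasoro nets}

We illustrate the classification with the case left open in \cite{II}.

\begin{corollary}
For $c>1$ and $\b<\infty$, the primary KMS states of $\vir_c$ are exactly the states $\f^{|q|}$ of \cite[Section 5.3]{II}, with energy densities $\frac{\pi}{12\b^2}+\frac{q^2}{2}$. The thermal completion of each of them, and of each pure ground state, is the $U(1)$-current net.
\end{corollary}
\begin{proof}
The state with $q=0$ has energy density $\frac{\pi}{12\b^2}$. So $c_*\le1<c$ by \eqref{energy}, and $J_*\ne0$.

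Subtracting from $T^d$ the Sugawara tensor of $J_*$, we get a unitary Virasoro field with central charge $c_*-1\le0$, which must vanish. So $c_*=1$, and $\A^d$ is generated by $J_*$. Thus $\A^d$ is the $U(1)$-current net, and the formula of Corollary \ref{dual} is the embedding of \cite{BS}.

Let $(\B,J)$ be a current extension. The component of $J$ orthogonal to $J_*$ commutes with $J_*$. It therefore commutes with $T_\B$, so it is translation invariant and vanishes. Hence $\B=\A^d$ and $J=qJ_*/|J_*|$ for some $q\in\RR$.

The resulting states are the restrictions of the states $\f^q$ of the $U(1)$-current net. By \cite[Section 5.3]{II}, $q$ and $-q$ give the same restriction, and Theorem \ref{main}(ii) selects $q\ge0$.
\end{proof}

\end{document}
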